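\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\SSm}{\dot{\mathbb{S}}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\op}[1]{{#1}^{\mathrm{op}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\VV}{\dot{\mathcal{V}}}
\newcommand{\elem}[1]{{\textstyle\int}{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Hofmann--Streicher universes,\\ one fiber at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Awodey showed that the Hofmann--Streicher universe in a presheaf category is the nerve of the universal small discrete fibration, and that this nerve classifies small maps. We give a short proof based on one observation: whether a square into the universe is a pullback can be decided by evaluating at identity arrows. The same argument shows that the classifying squares for a map correspond to choices of names for its fibers, with no compatibility conditions. Realignment and change of base then take a few lines each.
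\end{abstract}

\noindent Fix a small category $\C$, with category of presheaves $\widehat\C$, and a full subcategory $\Sm\subseteq\Set$. For $X\in\widehat\C$, we write $xh\in Xd$ for the restriction of $x\in Xc$ along $h:d\to c$. A map $f:Y\to X$ in $\widehat\C$ is \emph{small} if each of its fibers $Y_x=\{y\in Yc\mid fy=x\}$ is in bijection with an object of $\Sm$.

\subsection*{1. The universe as a nerve}

The category of elements $\elem X$ has the elements $x\in Xc$ as objects, and an arrow $(x,h):xh\to x$ for each $h:d\to c$, with $(x,h)\circ(xh,k)=(x,hk)$. When $X$ is represented by $c$, this is the slice $\C/_c$. Each $x\in Xc$ gives a functor
\[
\bar x:\C/_c\to\elem X,\qquad g\mapsto xg,\quad (g,h)\mapsto(xg,h).
\]
In particular, $g:d\to c$ gives the post-composition functor $\bar g:\C/_d\to\C/_c$.

The universe $E\to U$ of Hofmann and Streicher \cite{HS} is defined by
\[
Uc=\Cat(\C/_c,\op\Sm),\qquad Ec=\{(P,s)\mid P\in Uc,\ s\in P(1_c)\},
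\]
with restrictions $Pg=P\circ\bar g$ and $(P,s)g=(P\circ\bar g,\,P(1_c,g)(s))$. Here and below, an arrow of $\op\Sm$ is written as a function in the reverse direction.

The \emph{nerve} of a category $\A$ is the presheaf $\nu\A(c)=\Cat(\C/_c,\A)$, again with $Pg=P\circ\bar g$. It is functorial in $\A$ by post-composition. The \emph{transpose} of a functor $G:\elem X\to\A$ is
\[
G^\sharp:X\to\nu\A,\qquad G^\sharp(x)=G\circ\bar x.
\]
Let $\SSm$ be the category of pairs $(S,s)$ with $s\in S\in\Sm$ and point-preserving functions, and let $\pi:\op\SSm\to\op\Sm$ forget the point. Write $\varpi:\VV\to\V$ for the map $\nu\pi$.

Finally, for $f:Y\to X$, the discrete fibration $\elem f:\elem Y\to\elem X$ has the classifying functor $\Phi_f:\elem X\to\op\Set$, which sends $x$ to $Y_x$ and $(x,h)$ to the restriction function $Y_x\to Y_{xh}$. We shall prove the following.

\begin{theorem}[{Awodey \cite[\S\S2--5]{A}}]\label{thm:main}
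\leavevmode
\begin{enumerate}
\item[(i)] Transposition is an adjunction $\int\dashv\nu$.
\item[(ii)] The map $\varpi:\VV\to\V$ is small, and is isomorphic to $E\to U$.
\item[(iii)] If $f:Y\to X$ is small, then $\Phi_f$ is isomorphic to a functor $G:\elem X\to\op\Sm$. For any such $G$ there is a pullback square as follows, with $a=G^\sharp$.
\begin{equation}\label{eq:square}
\begin{tikzcd}
Y \ar[d,swap,"f"] \ar[r,"\dot a"] & \VV \ar[d,"\varpi"]\\
X \ar[r,swap,"a"] & \V
\end{tikzcd}
\end{equation}
\end{enumerate}
\end{theorem}

Some comments on the statement and its earlier proofs are in order.
\begin{enumerate}
\item Nothing is assumed about $\Sm$ or its size relative to $\C$. Taking the sets of cardinality $<\alpha$, for any cardinal $\alpha$, gives the $\alpha$-small map classifier of \cite[\S4]{A}. Taking all sets gives \cite[\S3]{A}, and taking a Grothendieck universe gives \cite{HS}. If $\Sm$ is large, then $\V c$ and $\VV c$ may be classes, and our arguments, being elementwise, still apply. For a set-valued classifier of $\alpha$-small maps, take the ordinals $<\alpha$.

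\item Part (i) goes back to Grothendieck \cite[\S28]{G}. In \cite{A} it is proved using colimits in $\Cat$. Part (iii) is then obtained by showing that the unit is cartesian, pasting with the nerve of a pullback in $\Cat$, and cutting down from a large universe. Part (ii) is a further calculation. For 2-categorical and coalgebraic treatments, see \cite{W,M,SS,Z}.

\item The most direct earlier proof that we know is in \cite[\S2.2]{GSS}, following \cite{HS}. It concerns $E\to U$ and does not give the description as a nerve. It uses the equivalence $\widehat\C/_X\simeq\widehat{\elem X}$, over both $X$ and $U$, to compute the pullback of $E$ as a presheaf and compare it with $Y$. Realignment is a second construction.

\item The proof below uses no colimits, no unit, and no equivalence of slices, and it never computes a pullback presheaf. Both horizontal maps in \eqref{eq:square} are transposes, so naturality and commutativity are automatic. What remains is to check that certain functions are bijections, and these turn out to be the bijections we started with.

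\item The ingredients have precedents. The formula for the classifying map is the usual one \cite{HS,GSS,AGH}. The fiber of $\varpi$ is computed in \cite[\S5]{A}, after the classification theorem, in order to prove (ii). Evaluation at identities is used in \cite[\S2.2]{GSS} to reduce realignment to the case of sets. Rigidifying a family by unrelated choices in its fibers is Voevodsky's idea \cite[\S2.1]{KL}. Our contribution is to let the fiber computation carry the whole proof, and to state the outcome as a bijection (Proposition~\ref{prop:names}).
\end{enumerate}

\subsection*{2. Transposing}

The definition of $\bar x$ gives $\overline{xg}=\bar x\circ\bar g$ and $\overline{fy}=\elem f\circ\bar y$. By the first equation, $G^\sharp$ is a map of presheaves. By the second, transposition is natural:
\begin{equation}\label{eq:natural}
(p\circ G\circ\elem f)^\sharp=\nu p\circ G^\sharp\circ f
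\end{equation}
for all $f:Y\to X$ and $p:\A\to\A'$. Moreover, $G$ can be recovered from $a=G^\sharp$ by evaluating at identities:
\begin{equation}\label{eq:recover}
G(x)=a(x)(1_c),\qquad G(x,h)=a(x)(1_c,h).
\end{equation}
These facts are all that (iii) will need from this section.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
It remains to show that every $a:X\to\nu\A$ is a transpose. Define $G$ by \eqref{eq:recover}. For $g:d\to c$, evaluating the equation $a(xg)=a(x)\circ\bar g$ at $1_d$ and at $(1_d,h)$ gives
\[
G(xg)=a(x)(g),\qquad G(xg,h)=a(x)(g,h).
\]
That is, $G\circ\bar x=a(x)$ on objects and arrows. Every object, arrow and composable pair of $\elem X$ is the image of one in $\C/_c$ under some $\bar x$; for instance, $(x,h),(xh,k)$ is the image of $(1_c,h),(h,k)$. Since each $a(x)$ is a functor, so is $G$, and $G^\sharp=a$.
\end{proof}

\subsection*{3. Recognizing pullbacks}

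For $Q\in\VV c$, let $\pt(Q)$ be the base point of the pointed set $Q(1_c)$.

\begin{lemma}\label{lem:fiber}
For each $P\in\V c$, the function $\pt:\VV_P\to P(1_c)$ on the fiber of $\varpi$ over $P$ is a bijection.
\end{lemma}

\begin{proof}
An element of $\VV_P$ is a choice of points $s_g\in P(g)$, for $g\in\C/_c$, preserved by all the functions $P(g,h)$. Such a choice is determined by $s=s_{1_c}$, because
\begin{equation}\label{eq:points}
s_g=P(1_c,g)(s).
\end{equation}
Conversely, for any $s\in P(1_c)$ the points \eqref{eq:points} satisfy $s_{1_c}=s$, and they are preserved because $(1_c,g)\circ(g,h)=(1_c,gh)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We have $\V=U$ by definition. By the lemma, $\varpi$ is small and $Q\mapsto(\varpi Q,\pt(Q))$ is a bijection $\VV c\to Ec$ over $Uc$. It is natural by \eqref{eq:points}, since $\pt(Q\circ\bar g)$ is the base point $s_g$ of $Q(g)$.
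\end{proof}

Now consider any commutative square of the form \eqref{eq:square}. Evaluating at identities gives, for each $x\in Xc$, a set and a function
\begin{equation}\label{eq:names}
S_x=a(x)(1_c)\in\Sm,\qquad \theta_x:Y_x\to S_x,\quad y\mapsto\pt(\dot a(y)).
\end{equation}

\begin{lemma}\label{lem:test}
The square is a pullback if and only if every $\theta_x$ is a bijection.
\end{lemma}

\begin{proof}
A commutative square of presheaves is a pullback just if it induces bijections on fibers, here $\dot a:Y_x\to\VV_{a(x)}$. The function $\theta_x$ is this one followed by the bijection $\pt$.
\end{proof}

\subsection*{4. Classifying small maps}

A \emph{naming} of $f:Y\to X$ consists of a set $S_x\in\Sm$ and a bijection $\theta_x:Y_x\to S_x$ for every $c\in\C$ and $x\in Xc$. No relation is required between the names of different fibers. By the axiom of choice, every small map has a naming. If the fibers already belong to $\Sm$, one can use identities.

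\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Given a naming of $f$, conjugating $\Phi_f$ by the $\theta_x$ gives a functor $G:\elem X\to\op\Sm$, with
\begin{equation}\label{eq:G}
G(x)=S_x,\qquad G(x,h)(\theta_x y)=\theta_{xh}(yh).
\end{equation}
Every $\op\Sm$-valued functor isomorphic to $\Phi_f$ arises in this way. The second equation says that $G(x,h)$ preserves base points if, for $y\in Y_x$, we put
\[
\dot G(y)=(S_x,\theta_x y),\qquad \dot G(y,h)=G(x,h).
\]
So $\dot G:\elem Y\to\op\SSm$ is a functor, and $\pi\circ\dot G=G\circ\elem f$. By \eqref{eq:natural}, the transposes $\dot a=\dot G^\sharp$ and $a=G^\sharp$ form a commutative square \eqref{eq:square}. By \eqref{eq:recover}, the functions \eqref{eq:names} for this square are the given bijections $\theta_x$. It is therefore a pullback, by Lemma~\ref{lem:test}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

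\subsection*{5. Realignment}

The construction just given accounts for all classifying squares.

\begin{proposition}\label{prop:names}
For any $f:Y\to X$, formula \eqref{eq:names} is a bijection from the pullback squares \eqref{eq:square} to the namings of $f$.
\end{proposition}

\begin{proof}
A pullback square gives a naming by Lemma~\ref{lem:test}, and we have just seen that every naming occurs. By (i), any pullback square is the transpose of a pair of functors $\dot G,G$ with $\pi\circ\dot G=G\circ\elem f$. By \eqref{eq:recover}, its naming records their values on objects. For each $y\in Y_x$, the function $G(x,h)$ underlies the pointed map $\dot G(y,h)$, so \eqref{eq:G} holds. This determines $G$ on arrows, since $\theta_x$ is onto, and hence also $\dot G$, since $\pi$ is faithful.
\end{proof}

\begin{proposition}[{Realignment, cf.\ \cite[\S3]{A}, \cite[\S2.2]{GSS}}]
Let $f:Y\to X$ be small and $m:Z\rightarrowtail X$ monic. Every pullback square from $m^*f$ to $\varpi$ is the restriction along $m$ of a pullback square from $f$ to $\varpi$.
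\end{proposition}

\begin{proof}
The fiber of $m^*f$ over $z$ is $Y_{mz}$. Since $m$ is injective, the given square names some of the fibers of $f$, each of them once. Name the others arbitrarily and take the corresponding square for $f$. Its restriction along $m$ has the same naming as the given square, so the two are equal by Proposition~\ref{prop:names}.
\end{proof}

\subsection*{6. Examples}

\begin{enumerate}
\item Let $\Sm$ have the objects $\emptyset$ and $\{\emptyset\}$. Then $\VV=1$, and the small maps are the monomorphisms. Each of them has exactly one naming, hence exactly one classifying square. So $\varpi$ is the subobject classifier, as in \cite[\S5]{A}.

\item Let $\Sm$ have as objects the ordinals below a cardinal $\alpha$. A naming of an $\alpha$-small map is then a well-ordering of each fiber. For simplicial sets, Proposition~\ref{prop:names} becomes the universal property of Voevodsky's classifier of well-ordered morphisms \cite[Proposition 2.1.7]{KL}.

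\item An inclusion $\Sm\subseteq\Sm'$ induces a commutative square from $\varpi$ to $\varpi'$. Its functions \eqref{eq:names} are the bijections of Lemma~\ref{lem:fiber}, so it is a pullback. This gives the cumulative hierarchies of \cite[\S5]{A}.
\end{enumerate}

\subsection*{7. Change of base}

Let $F:\C\to\D$ be a functor between small categories, and $F^*:\widehat\D\to\widehat\C$ the restriction functor. The functors $F/_c:\C/_c\to\D/_{Fc}$ satisfy $F/_c\circ\bar g=\overline{Fg}\circ F/_d$ for $g:d\to c$. Pre-composition with them is therefore a map $F^*\nu_\D\A\to\nu_\C\A$, natural in $\A$. At $\pi$ we obtain the comparison square of \cite[\S6]{A}.
\begin{equation}\label{eq:base}
\begin{tikzcd}
F^*\VV_\D \ar[d] \ar[r] & \VV_\C \ar[d]\\
F^*\V_\D \ar[r] & \V_\C
\end{tikzcd}
\end{equation}

\begin{proposition}[{\cite[\S6]{A}}]
The square \eqref{eq:base} is a pullback.
\end{proposition}

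\begin{proof}
Since $F/_c$ sends $1_c$ to $1_{Fc}$, the function \eqref{eq:names} at $P\in\V_\D(Fc)$ is $\pt:(\VV_\D)_P\to P(1_{Fc})$. This is a bijection by Lemma~\ref{lem:fiber} for $\D$, so Lemma~\ref{lem:test} applies.
\end{proof}

The classifiers of structured fibrations in \cite[\S\S7--8]{A} are built from the classifying property (iii), and those constructions carry over unchanged.

\end{document}
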